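\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ptctl}{\mbox{\textsc{Ptctl}}}
\newcommand{\quant}{\ensuremath{\ptctl[\leq,\geq]}}
\newcommand{\qual}{\ensuremath{\ptctl^{0/1}[\leq,\geq]}}
\newcommand{\pq}{\mathbb{P}}
\newcommand{\U}{\,\mathsf{U}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\opt}{opt}

\title{Model Checking One-Clock Probabilistic Timed Automata\\ with Non-Punctual Timing Bounds}
\author{Claude}
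\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Probabilistic timed automata model systems that combine nondeterminism, random choice and real time. We determine the complexity of verifying timing bounds of the form $\leq c$ and $\geq c$ when the automaton has one clock. Firstly, we show that model checking the logic \quant{} is EXPTIME-complete, which answers a question of Jurdzi\'nski, Laroussinie and Sproston. Hardness holds for a single reachability operator, for every fixed rational threshold in $(0,1)$, and when every transition takes one time unit. Secondly, we show that the fragment with thresholds $0$ and $1$, previously reported to be in PTIME, is PSPACE-complete. Finally, we show that the optimal probability of a time-bounded until formula without nested operators can be approximated to within $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$, whereas the problem is EXPTIME-hard if $\varepsilon$ is written in binary.
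\end{abstract}

\section{Introduction}

A requirement on a communication protocol or an embedded controller often involves both a deadline and a probability: a message should arrive within $5$ time units with probability at least $0.99$, however the system is scheduled. \emph{Probabilistic timed automata} \cite{KNSS02}, which add random choice to timed automata \cite{AD94}, are a standard model for such systems. In the logic \ptctl{} the requirement is written $\pq_{\geq 0.99}(\F_{\leq 5}\,\mathit{arrived})$.

Jurdzi\'nski, Laroussinie and Sproston \cite{JLS08} studied how the complexity of model checking depends on the number of clocks. They proved EXPTIME-completeness for two clocks, and for one clock when \emph{punctual} timing bounds $=c$ are allowed. They left open the case of the requirement above, namely one clock and the logic \quant, which has arbitrary thresholds but no punctual bounds.

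Two later results come close to this question. Haase and Kiefer \cite{HK15}, improving on an NP lower bound from \cite{LS05}, showed that it is PSPACE-hard to decide whether a Markov decision process (MDP) can reach a target within a cost budget with a given probability. This carries over to \quant. Their EXPTIME lower bound, however, needs an exact cost. Balaji et al.\ \cite{BKNPS19} showed that it is EXPTIME-complete to decide whether an action is optimal in an MDP with a horizon written in binary. That problem compares two optimal values, each with exponentially many bits, whereas a formula can only compare an optimal value with a threshold that is part of the input.

\begin{table}[t]
\caption{Complexity results for one-clock probabilistic timed automata}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Earlier work & This paper\\
\hline
\quant & PSPACE-hard, in EXPTIME & EXPTIME-complete\\
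\qual & reported to be P-complete & PSPACE-complete\\
\hline
Approximation, $1/\varepsilon$ in unary & exponential time & polynomial time\\
Approximation, $1/\varepsilon$ in binary & exponential time & EXPTIME-hard\\
\hline
\end{tabular}
\end{center}
\end{table}

We recall the models and the logic in Sections~\ref{sec-pta} and~\ref{sec-logic}. In Section~\ref{sec-exact} we show that model checking \quant{} with one clock is EXPTIME-complete. The reduction uses only unit durations, so it also settles the threshold problem for step-bounded reachability in ordinary MDPs, and the budget problem of Haase and Kiefer. We then show that the qualitative logic \qual{} is PSPACE-complete. Unless $\mathrm{P}=\mathrm{PSPACE}$, this contradicts the polynomial-time bound stated in \cite{JLS08}, and we identify the step of that proof which fails.

In Section~\ref{sec-approx} we show that a single operator with a non-punctual bound can nevertheless be approximated, with additive error $\varepsilon$, in time polynomial in the input size and $1/\varepsilon$. Approximation schemes are known for monotone dynamic programs with polynomially many stages \cite{HKLOS14}, and for the stochastic unbounded min-knapsack problem, in which cheap items are bundled together \cite{JZ19}. In our setting a path can take exponentially many steps through an arbitrary control graph. We also show that the dependence on $1/\varepsilon$ cannot be made polylogarithmic. Table~\ref{tab} collects the results. As in \cite{JLS08}, all models are assumed to be structurally non-Zeno.

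\section{Probabilistic Timed Automata}\label{sec-pta}

\subsection{Preliminaries}

Our definitions follow \cite{JLS08}. Probabilities are rational and all numbers are written in binary. A (discrete) \emph{timed Markov decision process} (TMDP) has a finite set $S$ of states labelled with atomic propositions, an initial state, and finitely many transitions $(s,d,\nu)$, at least one for each $s\in S$. Here $d\in\mathbb N$ is the duration and $\nu$ is the distribution of the next state. An \emph{adversary} chooses the next transition as a function of the path so far. We require every cycle to have positive duration. A TMDP is \emph{unit-duration} if all its durations are $1$.

In our constructions $\top$ and $\bot$ are states whose only transition is a self-loop of duration $1$, and $\top$ is the only state labelled $\goal$.

\subsection{Syntax and semantics of one-clock automata}

A \emph{one-clock probabilistic timed automaton} (1C-PTA) has a clock $x$, a finite set $\Loc$ of labelled locations, an initial location, an invariant for each location, and finitely many edges. An edge consists of a source location, a guard, and a distribution which selects a target location and whether $x$ is reset. Guards and invariants are conjunctions of strict or non-strict comparisons of $x$ with natural numbers.

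A state is a pair $(l,v)$, where $v\in\mathbb R_{\geq0}$ satisfies the invariant of $l$; initially $v=0$. The adversary chooses a delay during which the invariant holds, followed by an edge whose guard holds and whose outcomes satisfy the invariants of their targets. We assume that such a choice always exists. We also assume that the automaton is \emph{structurally non-Zeno}: every cycle contains a reset and a guard that implies $x\geq1$.

A TMDP can be regarded as a 1C-PTA. Each state becomes a location, with invariant $x\leq d_{\max}$ for its largest outgoing duration $d_{\max}$. Each transition $(s,d,\nu)$ becomes an edge with guard $x=d$ that always resets $x$. This preserves adversaries, probabilities, and the times at which states are entered.

\section{Probabilistic timed temporal logic}\label{sec-logic}

The formulae of \ptctl{} are
\[
\Phi ::= a \mid \Phi\wedge\Phi \mid \neg\Phi \mid \pq_{\bowtie\zeta}(\Phi\U_{\sim c}\,\Phi),
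\]
with $a$ an atomic proposition, ${\bowtie}\in\{<,\leq,\geq,>\}$, $\zeta\in[0,1]$ rational, ${\sim}\in\{\leq,=,\geq\}$ and $c\in\mathbb N$. We write $\F_{\sim c}\Phi$ for $\mathtt{true}\U_{\sim c}\,\Phi$. The logic \quant{} excludes the subscript $=c$, and \qual{} further requires $\zeta\in\{0,1\}$.

A path satisfies $\Phi_1\U_{\sim c}\,\Phi_2$ if $\Phi_2$ holds at some position whose elapsed time $\tau$ satisfies $\tau\sim c$, and $\Phi_1$ holds at all earlier positions. In a TMDP the positions are the states of the path. In a 1C-PTA they also include every state passed during a delay, up to and including its end. A state satisfies $\pq_{\bowtie\zeta}(\varphi)$ if the probability of $\varphi$ is $\bowtie\zeta$ under every adversary.

For $\opt\in\{\max,\min\}$ we write $\Prob_s^{\opt}(\varphi)$ for the optimal probability of $\varphi$ from $s$, and we omit $s$ if it is the initial state. The region construction computes these probabilities in exponential time, so \ptctl{} model checking is in EXPTIME \cite{KNSS02,JLS08}.

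\section{Model Checking One-Clock Probabilistic Timed Automata}\label{sec-exact}

\subsection{Model checking \quant{} on 1C-PTA}

We prove EXPTIME-hardness in three steps. First we express one step of a machine as a maximum of linear forms. Secondly, we turn these forms into a TMDP whose optimal probability lies above or below a known number according to whether the machine accepts. That number is too long to serve as a threshold, so finally we cancel its low-order part with a second TMDP. Throughout, $\sigma=1$ if $\opt=\max$ and $\sigma=-1$ if $\opt=\min$.

A \emph{sweeping machine} has digits $\Gamma=\{1,\dots,k\}$, a finite set $Q$ of control states including distinct states $q_0,q_+,q_-$, and a function $\delta:(Q\setminus\{q_+,q_-\})\times\{0,\dots,k\}\to Q\times\Gamma$. A configuration is a triple $(q,u,w)$ with $u,w\in\Gamma^*$; the initial one has state $q_0$ and empty words. Let $a$ be the first digit of $u$, or $0$ if $u$ is empty. A step is defined as follows.
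\begin{itemize}
\item If $q\in\{q_+,q_-\}$, delete the first digit of $u$, if there is one.
\item Otherwise let $\delta(q,a)=(q',a')$. If $u=au'$, move to $(q',u',a'w)$. If $u$ is empty, \emph{turn}: move to the configuration with state $q'$, first word $a'w$ and empty second word.
\end{itemize}
The two words are the parts of a tape ahead of and behind a head that sweeps back and forth, and the tape gains a cell at each turn. The control can write an input word on the tape and then simulate each move of a one-tape Turing machine in a bounded number of sweeps. Hence, for a language in EXPTIME and an input word, we can compute in polynomial time a sweeping machine and a number $N=2^m\geq2$ with the following property. After $N$ steps $u$ is empty, and the state is $q_+$ if the word is in the language and $q_-$ otherwise.

We encode words as real numbers, as in \cite{KCG94}, and represent signed values relative to a common offset, as in \cite{BKNPS19}. To compare with a constant, we must in addition know the offset exactly. Put
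\[
n=2(|Q|+5),\qquad H=(k+1)^2,\qquad \beta=\frac1{48nH^2},\qquad K=\frac{8H}{\beta},
\]
and $\langle a_0a_1\cdots a_j\rangle=\sum_i a_i\beta^i$. For a configuration $(q,u,w)$ let $r=\langle u\rangle$ and $y=\langle w\rangle$, let $(e_p)_{p\in Q}$ be the indicator vector of $q$, and let $o=e_{q_+}-e_{q_-}$. The \emph{code} of the configuration is the vector $\bz\in\mathbb Q^n$ consisting of
\[
1,\quad (e_p)_{p\in Q},\quad o,\quad r,\quad y,\quad y^2
\]
and the negatives of these numbers. The entries of a code sum to $0$.

\begin{lem}\label{lem-forms}
One can compute in polynomial time linear forms $f_{i,q,a}$ on $\mathbb Q^n$, for $1\leq i\leq n$, $q\in Q$ and $0\leq a\leq k$, with coefficients of absolute value at most $24H^2/\beta$, such that the codes $\bz,\bz'$ of any two consecutive configurations satisfy
\begin{equation}\label{eq-step}
\max_{q,a} f_{i,q,a}(\bz)=z'_i+K\bigl(r^2-\beta^2r'^2\bigr).
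\end{equation}
\end{lem}

\begin{proof}
If the control state $q$ and the first digit $a$ are known, then $\bz'=A_{q,a}\bz$ for a matrix $A_{q,a}$. Indeed, constants are multiples of the first coordinate, and the new control state is known. At a turn $r'=a'+\beta y$ and $y'=0$. Otherwise $r'=(r-a)/\beta$, and $y'$ is $y$ or $a'+\beta y$, so that $y'^2$ is linear in $1,y,y^2$. The entries of $A_{q,a}$ have absolute value at most $H/\beta$. So do the entries of $A_{q,a}\bz$ for every code $\bz$, whether or not it matches $(q,a)$.

Let $G_{q,a}(\bz)=-\beta^2(a'+\beta y)^2$ if $(q,a)$ prescribes a turn, and $G_{q,a}(\bz)=2ar-a^2$ otherwise. This is a linear form in $\bz$ with coefficients of absolute value at most $H$. On any code it equals $r^2-(r-a)^2$ minus a term in $[0,1/16]$. On a code that matches $(q,a)$ it equals $r^2-\beta^2r'^2$. Define
\[
f_{i,q,a}(\bz)=(A_{q,a}\bz)_i+K\bigl(G_{q,a}(\bz)+e_q-1\bigr).
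\]
Its coefficients have absolute value at most $3KH=24H^2/\beta$.

The matching pair gives the right-hand side of \eqref{eq-step}. For this pair $0\leq r-a\leq1/4$, so the factor multiplying $K$ is at least $r^2-1/8$. For a wrong digit that factor is at most $r^2-9/16$, and for a wrong state it is at most $r^2-1$. A wrong pair therefore loses more than $K/4=2H/\beta$ in the second term, and gains at most $2H/\beta$ in the first.
\end{proof}

The last term of \eqref{eq-step} is the offset. It telescopes if successive steps are scaled by exactly $\beta^2$, much as in the sawtooth expansion of the square function used in \cite{Yar17}.

\begin{proposition}\label{prop-machine}
Fix $\opt$ and a language in EXPTIME. From an input word one can compute in polynomial time a number $N=2^m\geq 2$ and a unit-duration TMDP such that
\[
\Prob^{\opt}(\F_{\leq N}\,\goal)=\tfrac12-2^{-N-1}+\iota,
\]
where $\iota>0$ if the word is in the language and $\iota<0$ otherwise.
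\end{proposition}

\begin{proof}
Take the sweeping machine above, exchanging $q_+$ and $q_-$ if $\sigma=-1$. Let $\bz_t$ be its code after $t$ steps, and $r_t$ the corresponding value of $r$. Let $\one$ be the all-ones vector, and put $\mu=\sigma/8$ and $\bv=\frac12\one-\mu\bz_0\in[\frac38,\frac58]^n$.

For a form $f=f_{i,q,a}$ whose coefficients $f_1,\dots,f_n$ have mean $\bar f$, put $\pi_j=1/n+\beta^2(f_j-\bar f)$. Since $\beta^2|f_j-\bar f|\leq48H^2\beta=1/n$, the vector $\pi$ is a distribution. Since codes sum to $0$, we have $\pi\cdot\bz=\beta^2f(\bz)$ for every code $\bz$.

The TMDP has states $1,\dots,n,\top,\bot$. State $i$ has one transition for each form $f_{i,q,a}$. It leads to $j$ with probability $\pi_j/2$, to $\top$ with probability $v_i-\frac12\pi\cdot\bv\in[\frac1{16},\frac7{16}]$, and otherwise to $\bot$. The vectors $W_t(i)=\Prob^{\opt}_i(\F_{\leq t}\,\goal)$ satisfy $W_0=0$ and
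\[
W_{t+1}(i)=v_i+\tfrac12\opt_{q,a}\ \pi_{i,q,a}\cdot(W_t-\bv).
\]
We claim that
\begin{equation}\label{eq-W}
W_t=\bv+2^{-t}\Bigl(-\tfrac12\one+\mu\beta^{2t}\bigl(\bz_t-\beta^2Kr_t^2\,\one\bigr)\Bigr).
\end{equation}
This holds for $t=0$ because $r_0=0$. By Lemma~\ref{lem-forms} and the choice of the sign of $\mu$,
\begin{align*}
\opt_{q,a}\ \mu\,\pi_{i,q,a}\cdot\bigl(\bz_t-\beta^2Kr_t^2\,\one\bigr)
&=\mu\beta^2\Bigl(\max_{q,a}f_{i,q,a}(\bz_t)-Kr_t^2\Bigr)\\
&=\mu\beta^2\bigl((\bz_{t+1})_i-\beta^2Kr_{t+1}^2\bigr),
\end{align*}
which gives the induction step.

Take as initial state the index of the coordinate $o$. There $\bv$ equals $\frac12$. As $r_N=0$, equation \eqref{eq-W} gives the required probability with $\iota=2^{-N}\mu\beta^{2N}o_N$, where $o_N=\pm1$ is the final value of $o$.
\end{proof}

We now construct a TMDP which supplies the missing multiple of $2^{-N}$. Its main component has optimal probabilities that agree exactly with a cubic polynomial for exponentially many rounds.

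We use the following facts on Bernstein coefficients \cite{Far02}. For a polynomial $P$ of degree at most $4$ and an ordered pair $(\alpha,\alpha')$, define $b_k=b_k(P;\alpha,\alpha')$ by
\[
P\bigl((1-s)\alpha+s\alpha'\bigr)=\sum_{k=0}^4 b_k\binom4k s^k(1-s)^{4-k}.
\]
If $\gamma=(\alpha+\alpha')/2$, then de Casteljau's formulae state that
\begin{equation}\label{eq-casteljau}
b_k(P;\alpha,\gamma)=2^{-k}\sum_{i=0}^k\binom ki b_i,\qquad
b_k(P;\alpha',\gamma)=2^{-k}\sum_{i=0}^k\binom ki b_{4-i}.
\end{equation}
For $k=4$ both equal $P(\gamma)$. The norm $\|\sum_jc_j\tau^j\|=\sum_j|c_j|N^j$ is submultiplicative. We have $|b_k|\leq\|P\|$ whenever $\alpha,\alpha'\in[-N,N]$, because each Bernstein coefficient of $\tau^j$ is an average of products of $j$ endpoints.

\begin{proposition}\label{prop-cancel}
Given $\opt$ and $N=2^m\geq2$, let $\Delta=m+2$. One can compute, in time polynomial in $m$, a unit-duration TMDP and rationals $\rho\in(0,1)$ and $\rho'$ such that
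\[
\Prob^{\opt}(\F_{\leq N\Delta}\,\goal)=\rho'+\rho\,2^{-N}.
\]
\end{proposition}

\begin{proof}
Put $\theta=1/(200N^4)$ and $\eta=\theta/2$, and define the polynomials
\begin{gather*}
\ell(\tau)=3N-2\sigma\tau,\qquad
\psi(\tau)=\sigma\Bigl(\frac{\tau^3}3-\frac{\tau^2}2+\frac\tau6\Bigr)-\frac{3N}2(\tau^2-\tau),\qquad
\chi(\tau)=\tau+\theta\psi(\tau),\\
P_y(\tau)=\chi(\tau+1)+\bigl(1-\theta\ell(\tau)\bigr)\bigl(y-\chi(\tau)\bigr).
\end{gather*}
Then $\psi(\tau+1)-\psi(\tau)=\sigma\tau^2-3N\tau$, and $\|\ell\|=5N$, $\|\psi\|\leq4N^3$, $\|\chi\|\leq2N$. Note that $P_{\chi(t)}(t)=\chi(t+1)$. The TMDP will locate $t$ by bisection of $[-\frac12,N-\frac12]$, using the following fact.

\begin{fact}\label{fact-half}
Let $t\in\{0,\dots,N-1\}$ and $P=P_{\chi(t)}$. Let $\alpha,\alpha'\in[-N,N]$ satisfy $|\alpha-\alpha'|\geq2$ and have midpoint $\gamma\in\mathbb Z+\frac12$. If $t$ lies between $\alpha$ and $\gamma$, then for every $k$
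\[
\opt\bigl\{b_k(P;\alpha,\gamma),\ b_k(P;\alpha',\gamma)\bigr\}=b_k(P;\alpha,\gamma).
\]
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact-half}]
For $k=4$ the two numbers are equal, so let $k\leq3$. Expanding the definition gives
\[
P(\tau)=\text{constant}-\sigma\theta(\tau-t)^2+\theta^2R(\tau),\qquad R(\tau)=\ell(\tau)\bigl(\psi(\tau)-\psi(t)\bigr),
\]
where $\|R\|\leq40N^4$. The values of $-(\tau-t)^2$ at $(1-s)\alpha+s\gamma$ and at $(1-s)\alpha'+s\gamma$ differ by $4(1-s)(\alpha-\gamma)(t-\gamma)$. The $k$-th Bernstein coefficient of this difference is $(4-k)(\alpha-\gamma)(t-\gamma)\geq\frac12$. Hence
\[
\sigma\bigl(b_k(P;\alpha,\gamma)-b_k(P;\alpha',\gamma)\bigr)\geq\theta/2-80N^4\theta^2>0.\qedhere
\]
\end{proof}

Write $b_k(P_y;-\frac12,N-\frac12)=A_ky+B_k$. The affine function $\ell$ takes values in $[N,5N]$ on this interval, so $0<A_k\leq1-\theta N$. Also $P_0=1+\theta(\sigma\tau^2-3N\tau+\ell\chi)$, so $|B_k-1|\leq14N^2\theta<1$. It follows that $B_k>0$ and $A_k+\eta B_k\leq1$.

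We use the states $\top$, $\bot$, $s_*$, and $(j,k)$ for $0\leq j\leq m$ and $0\leq k\leq4$.
\begin{itemize}
\item State $(0,k)$ leads to $s_*$ with probability $A_k$, to $\top$ with probability $\eta B_k$, and otherwise to $\bot$.
\item State $(j,k)$ with $j\geq1$ has two transitions. For $0\leq i\leq k$, the first leads to $(j-1,i)$ and the second to $(j-1,4-i)$, each with probability $2^{-k}\binom ki$.
\item State $s_*$ leads to $(m,k)$ with probability $\binom4k/16$.
\end{itemize}
We show by induction that $\Prob^{\opt}_{s_*}(\F_{\leq t\Delta}\,\goal)=\eta\chi(t)$ for $0\leq t\leq N$. Both sides vanish for $t=0$. Assume the equality for some $t<N$, and let $P=P_{\chi(t)}$. With time bound $t\Delta+1$, the states $(0,k)$ have optimal probabilities $\eta\, b_k(P;-\frac12,N-\frac12)$. By \eqref{eq-casteljau} and Fact~\ref{fact-half}, with time bound $t\Delta+1+j$ the states $(j,k)$ have optimal probabilities $\eta\, b_k(P;\alpha,\alpha')$. Here $\alpha,\alpha'$ are the endpoints, in some order, of the interval that contains $t$ after $j$ bisections. For $j=m$ this interval is $[t-\frac12,t+\frac12]$. With time bound $(t+1)\Delta$, the state $s_*$ therefore has optimal probability $\eta P(t)=\eta\chi(t+1)$.

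Finally, add an initial state which, after a chain of $\Delta$ transitions, returns to itself or moves to $s_*$, each with probability $\frac12$. Its optimal probabilities $Z_t$ for the time bounds $t\Delta$ satisfy $Z_0=0$ and $2Z_{t+1}=Z_t+\eta\chi(t)$. The cubic $X(\tau)=\sum_{j\geq1}2^{-j}\chi(\tau-j)$ satisfies $2X(\tau+1)=X(\tau)+\chi(\tau)$, and this identity determines its coefficients by a triangular linear system. Thus
\[
Z_N=\eta X(N)-\eta X(0)\,2^{-N}.
\]
From $|\psi(-j)|\leq4Nj^3$ and $\sum_j j^32^{-j}=26$ we get $|X(0)+2|\leq104N\theta<1$. We can therefore take $\rho=-\eta X(0)$ and $\rho'=\eta X(N)$.
\end{proof}

\begin{thm}\label{thm-main}
The \quant{} model-checking problem for 1C-PTA is EXPTIME-complete. For every fixed rational $\zeta\in(0,1)$, every ${\bowtie}\in\{<,\leq,\geq,>\}$ and every ${\sim}\in\{\leq,\geq\}$, it is EXPTIME-hard already for formulae $\pq_{\bowtie\zeta}(\F_{\sim c}\,a)$ and automata in which every invariant is $x\leq1$, every guard is $x=1$, and every edge resets $x$.
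\end{thm}

\begin{proof}
Only hardness needs proof. Take the TMDPs of Propositions~\ref{prop-machine} and~\ref{prop-cancel}. In the first, insert a chain of $\Delta-1$ deterministic steps before each transition of the states $1,\dots,n$, so that its time bound becomes $N\Delta$. Let $\kappa=\min(\zeta,1-\zeta)/3$. A new initial state leads to the first TMDP with probability $2\kappa\rho$, to the second with probability $\kappa$, to $\top$ with probability $\zeta-\kappa(\rho+\rho')$, and otherwise to $\bot$. This is a distribution, because $\rho+\rho'=Z_N+\rho(1-2^{-N})\in[0,2]$. For $c=N\Delta+1$ we obtain
\begin{align*}
\Prob^{\opt}(\F_{\leq c}\,\goal)
&=2\kappa\rho\bigl(\tfrac12-2^{-N-1}+\iota\bigr)+\kappa\bigl(\rho'+\rho2^{-N}\bigr)+\zeta-\kappa(\rho+\rho')\\
&=\zeta+2\kappa\rho\iota.
\end{align*}
This is strictly above $\zeta$ for words in the language, and strictly below $\zeta$ for the others.

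Regard the TMDP as a 1C-PTA. Taking $\opt=\min$ proves hardness for ${\bowtie}\in\{\geq,>\}$. Taking $\opt=\max$ and the complement language proves it for ${\bowtie}\in\{\leq,<\}$. Since $\top$ is absorbing, a path of the 1C-PTA satisfies $\F_{\geq c+1}\neg\goal$ exactly when it does not satisfy $\F_{\leq c}\,\goal$. The case of lower time bounds follows by applying the construction to $1-\zeta$ and labelling all locations but $\top$ with $a$.
\end{proof}

\begin{cor}
It is EXPTIME-complete to decide whether the maximal (or minimal) probability of reaching a target of an MDP within $c$ steps, with $c$ in binary, is at least $\frac12$. The cost problem of \cite{HK15} is EXPTIME-complete already for atomic cost formulae, that is, for a single upper bound on the cost.
\end{cor}

\begin{proof}
Both problems are in EXPTIME by unfolding, and the TMDP above proves the first one hard. The cost problem requires the target to be reached almost surely. Every adversary of our TMDP reaches $\top$ or $\bot$ almost surely, so it suffices to let $\bot$ lead to $\top$ at cost $c+1$ and to make the loop at $\top$ free.
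\end{proof}

\begin{rem}
Varonka and Watanabe \cite{VW25} study whether the iterates of a Bellman operator lead from one given vector to another, and prove decidability in several cases. The general problem is undecidable. In Lemma~\ref{lem-forms}, replace $A_{q_+,0}$ and $A_{q_-,0}$ by the zero matrix, so that $\bz_t$ eventually becomes $0$ exactly when the machine halts. The proof of \eqref{eq-step} is unchanged. Start the recurrence for $W_t$ at $\frac12\one$ instead of $0$. Then \eqref{eq-W} holds without the term $-\frac12\one$, and the iterates reach the fixed point $\bv$ if and only if the machine halts.
\end{rem}

\subsection{Model checking \qual{} on 1C-PTA}

For qualitative formulae the source of hardness is nesting, which allows a formula to read the binary digits of the clock.

\begin{thm}\label{thm-nested}
The \qual{} model-checking problem for 1C-PTA is PSPACE-complete. Hardness holds for automata without probabilistic choice, even if formulae are written without sharing of subformulae.
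\end{thm}

\begin{proof}
\emph{Hardness.} Consider a quantified Boolean formula $\mathsf Q_{n-1}y_{n-1}\cdots\mathsf Q_0y_0\,\phi$. For $A\subseteq\mathbb R_{\geq0}$, write $\overline A$ for its complement and put $E_d(A)=\{v\geq 0\mid[v,v+d]\cap A\neq\emptyset\}$. Define
\[
B_n=[2^n,\infty),\qquad B_k=E_{2^k}(B_{k+1})\cap E_{2^k}(\overline{B_{k+1}})\quad(0\leq k<n).
\]
By downward induction, $v\in B_k$ if and only if bit $k$ of $\min(\lfloor v\rfloor,2^n)$ is $1$. Indeed, membership in $B_{k+1}$ changes exactly at the positive multiples of $2^{k+1}$ up to $2^n$, and $v\in B_k$ says that $(v,v+2^k]$ contains such a point.

Let $A_0$ be the Boolean combination $\phi(B_0,\dots,B_{n-1})$, let $C_k=\bigcap_{j<k}\overline{B_j}$, and put
\[
A_{k+1}=E_{2^k}(C_k\cap A_k)\ \text{ if }\mathsf Q_k=\exists,\qquad
A_{k+1}=\overline{E_{2^k}(C_k\setminus A_k)}\ \text{ if }\mathsf Q_k=\forall.
\]
Suppose that $i<2^n$ is a multiple of $2^{k+1}$ and $v\in[i,i+1)$. Then $[v,v+2^k]$ meets exactly two of the unit intervals that make up $C_k$, namely those starting at $i$ and at $i+2^k$. By induction, for each multiple $i<2^n$ of $2^k$, membership in $A_k$ on $[i,i+1)$ is the truth value of $\mathsf Q_{k-1}y_{k-1}\cdots\mathsf Q_0y_0\,\phi$ under the bits of $i$. So the formula is true if and only if $0\in A_n$.

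We arrange these definitions as a layered circuit of polynomial size. Layer $0$ consists of $B_n$ and $\overline{B_n}$. Every other gate computes $\overline{\bigcup_w E_{d_w}(X_w)}$, where each incoming wire $w$ has a delay $d_w\leq2^n$ and carries a set $X_w$ from the preceding layer. To obtain this form, keep both polarities of every set computed so far: a one-input gate with delay $0$ is a negation, so both can be carried to the next layer. A new set $\bigcup_wE_{d_w}(X_w)$ and its complement are then available two layers later, and intersections follow from De Morgan's laws. Add an output wire with delay $0$ that carries $A_n$.

The automaton has two sinks labelled $\goal$ and $\mathit{yes}$. Each is entered with a reset, and has invariant $x\leq1$ and a resetting loop with guard $x=1$. For each wire $w$ leaving layer $j$ there is a location $l_w$, with label $\mathit{lev}_j$ and invariant $\mathtt{true}$, and a location $l'_w$, with label $\mathit{exit}_j$ and invariant $x\leq2^n-d_w$. The edges are as follows.
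\begin{itemize}
\item An unguarded edge with a reset leads from $l_w$ to $l'_w$, and an edge with guard $x=2^n-d_w$ leads from $l'_w$ to $\goal$.
\item If $j\geq1$, an unguarded edge without reset leads from $l_w$ to $l_u$ for each input wire $u$ of the gate that drives $w$.
\item If $j=0$, an edge leads from $l_w$ to $\mathit{yes}$. Its guard is whichever of $x\geq2^n$ and $x<2^n$ defines $X_w$.
\end{itemize}
Let $\Psi_0=\neg\pq_{\leq0}(\F_{\leq0}\,\mathit{yes})$ and
\[
\Psi_j=\pq_{\leq0}\Bigl(\bigl(\mathit{lev}_j\vee(\mathit{lev}_{j-1}\wedge\Psi_{j-1})\vee\mathit{exit}_{j-1}\bigr)\U_{\leq2^n}\,\goal\Bigr).
\]
Note that $\Psi_{j-1}$ occurs only once in $\Psi_j$. We claim that $(l_w,v)\models\Psi_j$ if and only if $v\in X_w$, for each wire $w$ leaving layer $j$. This is clear for $j=0$. For $j\geq1$, a path that satisfies the until formula must enter some $l_u$ at a clock value $v'\geq v$ with $v'\in X_u$, and then go through $l'_u$ to $\goal$. The fastest such path takes time $v'-v+2^n-d_u$. Hence a satisfying path exists if and only if $v\in\bigcup_uE_{d_u}(X_u)$, which proves the claim. Starting at the location of the output wire completes the reduction.

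\medskip
\emph{Membership.} Let $C$ be the largest constant of the automaton, and call $\{0\},(0,1),\{1\},\dots,\{C\},(C,\infty)$ the \emph{columns}. Whether $(l,v)$ satisfies a formula depends only on $l$ and the column of $v$. By recursion on the formula, it suffices to evaluate $\pq_{\bowtie\zeta}(\Phi_1\U_{\sim c}\,\Phi_2)$ in polynomial space, given subroutines for $\Phi_1$ and $\Phi_2$.

Add a clock $z$ that is never reset, and let $F(l,v,z)$ be the optimal probability of reaching $\Phi_2\wedge z\sim c$ through $\Phi_1$. This is an optimal reachability probability in the region MDP for $x$ and $z$ \cite{KNSS02}. There a move passes to the next region or takes an edge, and success and failure can be recognised locally with the subroutines. We only need the \emph{type} of $F$, that is, whether it is $0$, $1$ or strictly between.

For a function $G(l,z)$ with values in $[0,1]$, let $\mathcal HG$ be the optimal expected payoff when play stops at success (payoff $1$), at failure (payoff $0$), or at the first reset (payoff $G$ at the state entered). Suppose that $G$ is constant on regions and monotone in $z$, non-increasing if $\sim$ is $\leq$ and non-decreasing otherwise. Then $\mathcal HG$ has the same properties, since the payoff of each path is monotone in the initial value of $z$. The regions of a column are linearly ordered by $z$, so the types of $\mathcal HG$ on a column are described by two thresholds per location.

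By structural non-Zenoness, the moves without reset form an acyclic graph. They lead to the same region, to the next region of the column, or to the next column. The types of the successors determine the type of a state. We can thus scan the columns from right to left, and each column downwards, to obtain the types of $\mathcal HG$ from those of $G$ in polynomial space.

For $z>c$ the value $F(l,0,z)$ does not depend on $z$; call it $G_0(l)$. Among $|\Loc|+1$ consecutive resets two enter the same location, and at least one time unit passes between them. Hence $F=\mathcal H^kG_0$ for $k=|\Loc|(c+1)+1$, where we restrict to $v=0$ between applications. The $k$ scans can reuse the same space.

It remains to find the types of $G_0$. If $\sim$ is $\leq$, then $G_0=0$. Otherwise $G_0$ is the optimal probability of the untimed formula $\Phi_1\U\,\Phi_2$. Regard a strategy for the play up to the next reset as one action of a finite MDP whose states are the locations, success and failure. The standard fixed-point algorithms for the values $0$ and $1$ \cite{dA97,BK08} make polynomially many queries of the following form: does some (for $\min$, every) action of $l$ lead surely into a set $Y$ and with positive probability into a set $X$? One scan answers such a query. Use the marks $0$ (play may end outside $Y$), $1$ (it ends in $Y$, but never in $X$) and $2$ (otherwise). A random choice has mark $0$ if some outcome does, and otherwise the largest mark of its outcomes. A nondeterministic choice takes the optimum of the marks.
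\end{proof}

\begin{rem}
The polynomial-time algorithm of \cite[Section~4.2]{JLS08} relies on the claim that, at each location, the clock values satisfying a formula form polynomially many intervals. The set $B_0$ above consists of $2^{n-1}$ intervals, and it is defined by an automaton and a formula of size polynomial in $n$. The claim is therefore false. As our automaton has no probabilistic choice, the same objection applies to the corresponding bound for \textsc{Tctl} in \cite{LMS04}.
\end{rem}

\section{Approximation for One-Clock Probabilistic Timed Automata}\label{sec-approx}

All probabilities in the hardness proof of Theorem~\ref{thm-nested} are $0$ or $1$, so allowing an error does not make nested formulae tractable. We therefore consider one operator $a\U_{\sim c}\,b$, where $a$ and $b$ are atomic propositions (or Boolean combinations of them) and ${\sim}\in\{\leq,\geq\}$. We take $1/\varepsilon$ to be a positive integer.

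\subsection{Approximation on TMDPs}

\begin{proposition}\label{prop-approx}
Given a TMDP, one can compute $\Prob^{\opt}(a\U_{\sim c}\,b)$ with additive error at most $\varepsilon$, deterministically, in time polynomial in the size of the TMDP, the bit length of $c$, and $1/\varepsilon$.
\end{proposition}

\begin{proof}
We first bring the two timing bounds into a common form. For $g:S\to[0,1]$, define $V:S\times\mathbb Z\to[0,1]$ by $V(s,t)=g(s)$ for $t<0$ and
\[
V(s,t)=\opt_{(s,d,\nu)}\ \sum_{s'}\nu(s')V(s',t-d)\qquad(t\geq0).
\]
This recursion is well founded, since every cycle has positive duration. Consider the condition
\begin{equation}\label{eq-sub}
g(s)\leq\opt_{(s,d,\nu)}\ \sum_{s'}\nu(s')g(s')\qquad\text{for all }s.
\end{equation}

For $a\U_{\leq c}\,b$, let the $b$-states lead to $\top$ and the states satisfying $\neg a\wedge\neg b$ lead to $\bot$, in both cases by a single transition of duration $0$. Let $g$ be the indicator of $\top$. Then \eqref{eq-sub} holds, and the required probability is $V(s,c)$.

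For $a\U_{\geq c}\,b$, let $g$ be the optimal probability of the untimed formula $a\U\,b$, which is computable in polynomial time \cite{BK08}. Then let the $\neg a$-states lead to $\bot$ by a single transition of duration $0$, and put $g(\bot)=0$. The required probability is $V(s,c-1)$, and the reverse of \eqref{eq-sub} holds. Replacing $g$ by $1-g$ and exchanging $\max$ and $\min$ turns $V$ into $1-V$ and establishes \eqref{eq-sub}.

It therefore suffices to approximate $V(s,c)$, for $c\geq0$, under \eqref{eq-sub}. By induction along the recursion, $V$ is then non-decreasing in $t$.

\medskip
\emph{Charging time in batches.} Let the TMDP have $n$ states and $m$ transitions. Put
\[
p=\frac{\varepsilon}{8m},\qquad R=\lceil\log_2(c+1)\rceil+1,\qquad L=96p^{-2}\lceil\log_2(4R/\varepsilon)\rceil,\qquad J=RL,
\]
and $h_j=2^{\lfloor j/L\rfloor}$ for $0\leq j<J$. We charge time only at random \emph{ticks}, in the manner of an approximate counter \cite{Mor78}. After $j$ ticks, a transition of duration $d$ ticks with probability $q=\min(d/h_j,1)$. It is charged $\max(d,h_j)$ if it ticks, and nothing otherwise. The $J$-th tick is charged more than $c$.

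Formally, let $\mathcal W$ be the set of functions $S\times\mathbb Z\to[0,1]$ that are non-decreasing in $t$ and equal to $g$ for $t<0$. For $W\in\mathcal W$, let $W'=\mathcal R_jW$ be equal to $g$ for $t<0$, and for $t\geq0$ let it solve
\begin{equation}\label{eq-batch}
W'(s,t)=\opt_{(s,d,\nu)}\ \sum_{s'}\nu(s')\Bigl((1-q)W'(s',t)+q\,W\bigl(s',t-\max(d,h_j)\bigr)\Bigr).
\end{equation}
For fixed $t$, this is the optimality equation of an MDP that stops at the first tick. It stops almost surely under every adversary, because any $n$ consecutive transitions include one of positive duration. So \eqref{eq-batch} has a unique solution, which is computable by linear programming, and $\mathcal R_j$ is monotone and non-expansive in the supremum norm. By \eqref{eq-sub} and $W\geq g$, the function $g$ is a subsolution of \eqref{eq-batch}. Hence $W'\geq g$, and $W'\in\mathcal W$. Put $\tilde V_J(s,t)=g(s)$ and $\tilde V_j=\mathcal R_j\tilde V_{j+1}$.

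\begin{fact}\label{fact-close}
$|\tilde V_0(s,c)-V(s,c)|\leq\varepsilon/2$ for every state $s$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact-close}]
We run the TMDP with two budgets $t$ and $\tilde t$, both initially $c$. After a transition $e=(s,d,\nu)$ has been chosen, we draw independently the next state, the tick indicator $B$ with mean $q$, and a bit $\xi$ with mean $p$. The budget $\tilde t$ decreases by $B\max(d,h_j)$. In the \emph{fast} experiment $t$ decreases by $d(1-\xi)$, and we put $D=t-\tilde t$. In the \emph{slow} experiment $t$ decreases by $d(1+\xi)$, and we put $D=\tilde t-t$. We stop as soon as a budget is negative. This happens almost surely, at the latest at the $J$-th tick.

We first show that, however the transitions are chosen, $D$ stays non-negative with probability at least $1-\varepsilon/4$. Write $h=h_j$. Since $B\max(d,h)-d=h(B-q)$ and $d\geq hq$, a step increases $D$ by at least
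\[
h\Bigl(Y+\frac p2B\Bigr),\qquad\text{where}\quad Y=\pm(B-q)+q\xi-\frac p2B,
\]
with the sign $+$ in the fast experiment and $-$ in the slow one. Given the past, $Y$ has mean $pq/2$. It is the difference of two non-negative terms, one at most $2B$ and the other at most $2q$. So $|Y|\leq2$, and $Y^2$ has mean at most $8q$. Using $\exp(-u)\leq1-u+u^2$ for $|u|\leq1$, we obtain
\[
\mathbb E\bigl[\exp(-pY/16)\mid\text{past}\bigr]\leq1-\frac{p^2q}{32}+\frac{8p^2q}{256}=1.
\]
Call the steps with a common value of $h$ a \emph{phase}. By the maximal inequality for non-negative supermartingales, the partial sums of $Y$ within a given phase fall below $-pL/6$ with probability at most $\exp(-p^2L/96)\leq\varepsilon/(4R)$.

Suppose that this happens in none of the $R$ phases. A completed phase has $L$ ticks, so it increases $D$ by at least $h(pL/2-pL/6)=hpL/3$. Any initial part of the next phase decreases $D$ by at most $2h\cdot pL/6$, which is the same amount. In the first phase $h=1$ and $B=q$, so $D$ does not decrease. Hence $D\geq0$ throughout.

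Next we bound the effect of the bits $\xi$ on $V$. For $e=(s,d,\nu)$ put $Q_e(t)=\sum_{s'}\nu(s')V(s',t)$, a non-decreasing function with values in $[0,1]$. A prime denotes the value after one step.

In the fast experiment let $X=\tilde V_j(s,\tilde t)-V(s,t)$. Choose $e$ to be optimal for $\tilde V_j(s,\tilde t)$ if $\opt=\max$, and optimal for $V(s,t)$ if $\opt=\min$. In both cases
\[
X\leq\mathbb E[X'\mid\text{past}]+p\bigl(Q_e(t)-Q_e(t-d)\bigr).
\]
The last term is $p/(1-p)$ times the conditional mean of $Q_e(t)-Q_e(t')$. For a fixed transition $e$, the intervals $(t',t]$ at its successive uses are disjoint, so these differences sum to at most $1$. The expected sum of all the error terms is thus at most $pm/(1-p)\leq\varepsilon/4$. If $D\geq0$ when we stop, then $\tilde t<0$, and $X=g(s)-V(s,t)\leq0$. Otherwise $X\leq1$. So the initial value of $X$ is at most $\varepsilon/2$.

In the slow experiment let $X=V(s,t)-\tilde V_j(s,\tilde t)$. Choose $e$ to be optimal for $V(s,t)$ if $\opt=\max$, and optimal for $\tilde V_j(s,\tilde t)$ if $\opt=\min$. Now
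\[
X\leq\mathbb E[X'\mid\text{past}]+p\bigl(Q_e(t-d)-Q_e(t-2d)\bigr).
\]
Each use of $e$ decreases $t$ by at least $d$, so the intervals $(t-2d,t-d]$ at its uses are disjoint. The error terms sum to at most $pm$. If $D\geq0$ when we stop, then $t<0$, and $X=g(s)-\tilde V_j(s,\tilde t)\leq0$. Again the initial value of $X$ is at most $\varepsilon/2$.
\end{proof}

\emph{Rounding.} Only $J$ stages remain, so we can use step functions, as in \cite{HKLOS14}. Let $\lambda=\varepsilon/(2J)$. Start from $\tilde V_J$ and apply $\mathcal R_{J-1},\dots,\mathcal R_0$, replacing the result $W$ by $g+\lambda\lfloor(W-g)/\lambda\rfloor$ after each application. The rounded function belongs to $\mathcal W$ and has at most $n/\lambda$ jump points. By \eqref{eq-batch}, $\mathcal R_jW$ can jump only at $0$, or at a jump point of $W$ plus one of the numbers $\max(d,h_j)$. Each stage therefore needs at most $1+mn/\lambda$ linear programs. All stored values and jump points have polynomial bit length. By non-expansiveness the total rounding error is at most $J\lambda=\varepsilon/2$, and Fact~\ref{fact-close} completes the proof.
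\end{proof}

\subsection{Approximation on 1C-PTA}

\begin{thm}\label{thm-approx}
Given a 1C-PTA and ${\sim}\in\{\leq,\geq\}$, one can compute $\Prob^{\opt}(a\U_{\sim c}\,b)$ with additive error at most $\varepsilon$, deterministically, in time polynomial in the size of the automaton, the bit length of $c$, and $1/\varepsilon$.
\end{thm}

\begin{proof}
We construct a TMDP of polynomial size with the same optimal probability, and apply Proposition~\ref{prop-approx}.

The constants $0=c_0<\dots<c_k$ of the automaton divide $\mathbb R_{\geq0}$ into points and open intervals, which we call \emph{cells}. As in \cite[Section~4.1]{JLS08}, an abstract state is a pair $(l,I)$ with $I$ a cell. An abstract move waits until a cell $I'\geq I$ and takes an edge that is enabled there. An abstract successor determines the concrete successor of a concrete move. Hence every adversary of the automaton induces an abstract adversary, with a probability-preserving bijection between their paths.

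Consider a path that enters the locations $l_0,l_1,\dots$ at the times $\tau_0=0,\tau_1,\dots$. It satisfies $a\U_{\sim c}\,b$ if and only if, for some $i$, the locations $l_0,\dots,l_{i-1}$ satisfy $a$, the location $l_i$ satisfies $b$, and
\begin{equation}\label{eq-until}
\tau_i\sim c,\quad\text{or}\quad l_i\text{ satisfies }a\text{ and }\tau_{i+1}\sim c.
\end{equation}
This condition is monotone in the times. So the adversary prefers \emph{early} times in the cases $(\max,\leq)$ and $(\min,\geq)$, and \emph{late} times in the other two cases.

Let $\hat I=\inf I$ in the early cases. Let $\hat I=\sup I$ in the late cases, except that $\hat I=c_k+c+1$ for the unbounded cell. The \emph{canonical realisation} of an abstract adversary takes an edge in an open cell $I$ at the clock value $\hat I\pm2^{-j-2}$. Here $j$ counts the earlier resets of a positive clock value, and the sign is $+$ in the early cases and $-$ in the late ones.

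Define the \emph{rank} of a time $\tau$ to be $\lfloor\tau\rfloor+\lceil\tau\rceil$, so that $\tau\sim c$ if and only if its rank is $\sim2c$. Each $\tau_i$ is a sum of clock values: those at the earlier resets, and that at the edge just taken. Let $T$ be the sum of $\hat I$ over the cells of these values. In the canonical realisation, $\tau_i$ has rank $2T$ if all these cells are points, and rank $2T\pm1$ otherwise. In the early cases no realisation has a smaller rank. In the late cases no realisation has a larger rank, unless the unbounded cell occurs, and then the canonical time already exceeds $c$. Thus the canonical realisation is the best one on every path.

Add to the abstract state a flag which records whether a reset has occurred in an open cell. The increase of the canonical rank during a move from $I$ to $I'$ is a natural number that depends only on $I$, $I'$ and the flag. Split each move into a deterministic transition with this duration, leading to a new state with the same label, and a probabilistic transition of duration $0$. The new states account for the second alternative in \eqref{eq-until}. Keep only the reachable states. Every cycle has positive duration, because time diverges on every path of a structurally non-Zeno automaton. The optimal probability of $a\U_{\sim2c}\,b$ in this TMDP is the required one.
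\end{proof}

\subsection{Approximation with precision in binary}

In Theorem~\ref{thm-main} the distance between the optimal probability and the threshold is doubly exponentially small. With unit durations, an exponentially small error can be achieved in polynomial space by value iteration with rounding. With arbitrary durations, we now show that this precision is already EXPTIME-hard.

We use a theorem of Goldwasser, Kalai and Rothblum \cite{GKR15}: every language in P has a public-coin interactive proof, with perfect completeness and soundness error $\frac12$, whose verifier runs in polynomial time and logarithmic space. The elapsed time will store a tape, as in the countdown games of \cite{JLS08}. We reward the passage of time with a proportional chance of winning, as in \cite{HK15}.

\begin{thm}\label{thm-precision}
Given a 1C-PTA and numbers $c$ and $1/\varepsilon$ in binary, it is EXPTIME-hard to compute $\Prob^{\max}(\F_{\leq c}\,\goal)$ with additive error at most $\varepsilon$.
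\end{thm}

\begin{proof}
Apply the theorem of \cite{GKR15} to an exponentially padded version of a language in EXPTIME. From an input word we obtain in polynomial time a machine with $\ell$ binary tape cells, initially $0$, where $\ell$ is polynomial. Its control state includes the head position. Given the control state and the scanned bit $b$, the prover selects a move, which writes a bit $b'$ and draws the next control state at random. Every run halts within $2^\ell$ moves. The maximal acceptance probability is $1$ if the word is in the language, and at most $\frac12$ otherwise.

Put $c=2^{2\ell+2}-1$ and $p=2^{-\ell-1}$. The gadget $\mathrm{Fill}$ is a chain with stages $k=0,\dots,2\ell+1$ that leads to a state $\mathit{end}$. At stage $k$ the adversary chooses the duration $0$ or $2^k$. The gadget $\mathrm{Fill}_{i,b}$ is the same, except that stage $i$ has the fixed duration $(1-b)2^i$. From an elapsed time $\tau\leq c$, the gadget $\mathrm{Fill}$ can reach $\mathit{end}$ at time exactly $c$. Since $c-\tau$ is the bitwise complement of $\tau$, the gadget $\mathrm{Fill}_{i,b}$ can do so if and only if bit $i$ of $\tau$ is $b$.

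We build a TMDP on the control states. In a non-halting state with head position $i$, the adversary announces a bit $b$. With probability $p$ the announcement is tested, by entering $\mathrm{Fill}_{i,b}$. Otherwise the adversary selects a move for $b$, with duration $2^\ell+(b'-b)2^i$. An accepting state enters $\mathrm{Fill}$. A rejecting state enters $\bot$ with probability $p$, and $\mathrm{Fill}$ otherwise. All durations not specified are $0$. As long as the announcements are true, the elapsed time during the simulation is at most $c$, and its lowest $\ell$ bits are the tape.

Call a path \emph{exact} if it reaches $\mathit{end}$ at time $c$. If the word is in the language, an honest adversary makes every path exact. If it is not, fix any adversary. Its behaviour in the absence of tests defines a prover up to the first false announcement. By soundness, the machine's coins lead to a false announcement or a rejection with probability at least $\frac12$. No earlier test occurs with probability at least $(1-p)^{2^\ell}\geq\frac12$, and exactness is then lost with probability at least $p$. So the path is inexact with probability at least $p/4$.

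Now put $M=8(c+1)^2/p$. Modify each of the transitions above so that, if its duration is $d$, it is diverted to $\top$ with probability $d/M$. The loop at $\bot$ is left unchanged. Let $\mathit{end}$ lead in time $0$ to $\top$ with probability $1/M$, and otherwise to $\bot$. Define the \emph{score} $Z$ of an undiverted path as the total duration of the transitions that it completes by time $c$, excluding the loop at $\bot$, plus $1$ if it reaches $\mathit{end}$ by time $c$. Then $Z=c+1$ on exact paths and $Z\leq c$ on all others. By the first two Bonferroni inequalities, the probability of being diverted from the path to $\top$ by time $c$ lies between $Z/M-(Z/M)^2$ and $Z/M$. Hence
\[
\Prob^{\max}(\F_{\leq c}\,\goal)\geq\frac{c+1-p/8}{M}
\quad\text{or}\quad
\Prob^{\max}(\F_{\leq c}\,\goal)\leq\frac{c+1-p/4}{M},
\]
according to whether or not the word is in the language. The error $\varepsilon=p/(32M)$ separates the two cases and has polynomial bit length. Regarding the TMDP as a 1C-PTA completes the proof.
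\end{proof}

Since $\mathrm{P}\neq\mathrm{EXPTIME}$, the term $1/\varepsilon$ in Theorem~\ref{thm-approx} cannot be replaced by $\log(1/\varepsilon)$.

\section{Conclusion}

We have shown that excluding punctual timing bounds does not lower the complexity of quantitative model checking for 1C-PTA: the problem is EXPTIME-complete even for one operator and unit durations. The qualitative fragment is PSPACE-complete. Together with the other results of \cite{JLS08}, this gives matching bounds for every logic considered there. On the other hand, a single non-punctual operator admits a fully polynomial approximation scheme with additive error. We have not tried to optimise its running time, and it would be interesting to know whether it can be made practical. We also leave open the exact complexity of nested \quant{} formulae when the thresholds may be perturbed by $\varepsilon$, with $1/\varepsilon$ in unary.

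\end{document}
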